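# Instability of solitons in sinusoidal and positive-definite nonlinear lattices with the critical nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that a sinusoidal nonlinear lattice (NL) stabilizes solitons of the one-dimensional (1D) quintic nonlinear Schrödinger equation in a narrow parameter stripe, while failing to do so for the 2D cubic equation. We prove two instability theorems that hold in both dimensions and involve no small parameter. First, in a sinusoidal NL of period $\pi$, with any mean value and depth, every positive soliton with propagation constant $k\ge d/2$ is unstable, $d$ being the dimension. Second, in any nonconstant NL with nonnegative Fourier coefficients, every ground state is unstable at every $k>0$, and the norm strictly decreases with $k$. For sinusoidal NLs with a nonnegative mean, this establishes the 2D observation for the whole ground-state family and reverses the 1D one. The second theorem is derived from a scaling property of Feynman graphs.

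## I. Introduction

The quintic self-focusing nonlinearity in 1D and the cubic one in 2D are critical. Their Townes solitons have a norm $N$ that does not depend on the propagation constant $k$, and they are unstable [1]. A periodic modulation $g(x)$ of the nonlinearity coefficient, called a nonlinear lattice (NL) [2], removes this degeneracy. Stabilization then hinges on the Vakhitov-Kolokolov (VK) condition, $dN/dk>0$ [3].

Numerical work in 2D found stable solitons for modulations with sharp edges, but none for sinusoidal ones [2,4]. Zeng and Malomed [5] considered the 1D quintic model with $g=g_0+\cos 2x$. From simulations and an approximate formula for the norm, they concluded that $dN/dk>0$ and that a narrow stability stripe exists.

The analytical results known to us concern limiting regimes. Fibich and Wang [6] showed that the stability of very narrow solitons is decided by the second and fourth derivatives of $g$ at its maximum. Further theorems in that limit were proved in Refs. [7]. The closest works are those of Fibich, Sivan and Weinstein [8,9]. They treated periodic NLs by expansions for wide and narrow solitons, and numerically for intermediate widths. They found that wide solitons violate the VK condition, and that narrow ones can be stable only if the maximum of $g$ has a suitable shape. Recent variational theories [10] hold at all widths and relate the norm to the first derivative of the least action. The VK condition, however, concerns its second derivative.

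Here we determine the sign of the VK slope for ground states of all widths, in an infinite-dimensional class of NLs of arbitrary depth, and we prove their instability. Neither uniqueness nor nondegeneracy is assumed. The class contains the sinusoidal NLs of Refs. [8,9], and that of Ref. [5] for $g_0\ge0$. A separate elementary argument covers either sign of $g_0$ and all positive solitons with $k\ge d/2$. It applies in particular to the example reported as stable in Ref. [5].

## II. The model and exact results

Let $d=1$ or $2$, $q=2+4/d$ and $\nu=2/d=q/2-1$. The model is

$$iu_z=-\tfrac12\nabla^2u-g(x)|u|^{q-2}u,\qquad x\in\mathbb R^d,\tag{1}$$

where $g$ is real, periodic and Lipschitz. Solitons are solutions $u=e^{ikz}U(x)$, with $k>0$ and a real nonzero $U\in H^1$ satisfying

$$KU=gU^{q-1},\qquad K=k-\tfrac12\nabla^2 .\tag{2}$$

By elliptic regularity and comparison, $U$ and its first two derivatives decay exponentially. We denote the $L^2$ product by $\langle\cdot,\cdot\rangle$, call $N=\langle U,U\rangle$ the norm of the soliton, and put, for real $v\in H^1$,

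$$\|v\|^2=\langle v,Kv\rangle,\qquad P(v)=\int gv^q\,dx,\qquad C(k)=\sup_{v\neq0}\frac{P(v)}{\|v\|^q}.$$

Suppose that $\max g>0$. The action is $\|v\|^2-(2/q)P(v)$. For nonzero $v$ with $P(v)=\|v\|^2$, and hence for solitons, it is at least

$$S(k)=(1-2/q)\,C(k)^{-1/\nu}.\tag{3}$$

A *ground state* is a soliton with action $S(k)$, i.e., a suitably normalized maximizer of the quotient. It exists for every $k>0$ by the standard concentration-compactness argument [11], with shifts by periods of $g$. It has one sign, which we take to be positive.

For a constant $g=g_0>0$ one has $S(k)=kN_T(g_0)$, where $N_T(g_0)=N_T(1)g_0^{-d/2}$ is the Townes norm. In 1D, $N_T(g_0)=(\pi/2)\sqrt{3/(2g_0)}$. We set $N_T(0)=\infty$.

The substitution $u=e^{ikz}(U+v_1+iv_2)$ gives the linearized system

$$\partial_zv_1=L_-v_2,\qquad \partial_zv_2=-Lv_1,$$

with $L=K-(q-1)gU^{q-2}$ and $L_-=K-gU^{q-2}$. We call a soliton *unstable* if this system has a positive eigenvalue and, in addition, the orbit $\{e^{i\theta}U\}$ is Lyapunov unstable in $H^1$ under Eq. (1).

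**Theorem 1.** *Let $g=g_0+\sum_{j=1}^dg_j\cos2x_j$, with arbitrary real coefficients, be nonconstant. Then every positive soliton with $k\ge d/2$ is unstable.*

We call the NL *positive-definite* (PD) if

$$g(x)=\sum_pc_pe^{ip\cdot x},\qquad c_p=c_{-p}\ge0 .$$

Then $c_0$ is the mean value of $g$, and $\sum_pc_p=g(0)=\max g$. The function $g$ itself may change sign. After a shift, the NLs of Theorem 1 are PD whenever $g_0\geq0$. Our main result is the following.

**Theorem 2.** *Let $g$ be nonconstant and PD.*

*(i) Every ground state, at every $k>0$, is unstable.*

*(ii) Any two ground states with $k_1<k_2$ have norms $N_1>N_2$.*

*(iii) Ground states satisfy $N_T(g(0))<N<N_T(c_0)$. The lower bound is approached as $k\to\infty$. If $c_0>0$, the upper bound is approached as $k\to0$.*

Both proofs use a known criterion, cf. Refs. [3,12]. We recall the argument because the nonlinearity here depends on $x$.

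**Lemma 1.** *A positive soliton is unstable if there is a real $\phi\in H^1$ with*

$$\langle\phi,U\rangle=0,\qquad\langle\phi,L\phi\rangle<0.\tag{4}$$

*Proof.* Both $L$ and $L_-$ have essential spectrum $[k,\infty)$. Since $L_-U=0$ and $U>0$, the operator $L_-$ is positive and boundedly invertible on $U^\perp$. Let $\Pi$ be the projection onto $U^\perp$, and consider $\Pi L\Pi+\gamma^2L_-^{-1}$ on that space. Its essential spectrum lies in $[k,\infty)$. The bottom of its spectrum is continuous in $\gamma$ and negative at $\gamma=0$. It is positive for large $\gamma$, because $L-L_-$ is bounded and $L_-+\gamma^2L_-^{-1}\ge2\gamma$. Hence there is a null vector $v_1$ at some $\gamma>0$. Together with $v_2=-Lv_1/\gamma$, it forms an eigenmode with eigenvalue $\gamma$.

Next, a fixed point of a map in a Banach space is unstable if the map equals a bounded linear operator of spectral radius greater than one, up to a quadratic remainder [13]. Apply this to the propagation over a short distance $z_0$, followed by the phase rotation that makes $\int Uu\,dx$ positive. This map is smooth near $U$ in $H^1$, as the nonlinearity is polynomial and $g$ is Lipschitz. Its derivative has the eigenvector $v_1+i\Pi v_2$, with eigenvalue $e^{\gamma z_0}$. Its iterates reproduce the flow up to a phase, and their distance from $U$ is comparable to their distance from the orbit. ∎

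## III. Localized modes in the sinusoidal model

We prove Theorem 1. Shifts by $\pi/2$ allow us to take $g_1,\dots,g_d\ge0$. Suppose that no $\phi$ satisfies (4). We first show that this confines the soliton essentially to one cell, and then test it by a dilation, as in Ref. [14].

Let $\phi=U^{q/2}\zeta$ with a Lipschitz $\zeta$, and let $Y=\nabla U/U$. Multiplying Eq. (2) by $U^{q-1}\zeta^2$ and integrating, we can eliminate $g$ from the quadratic form:

$$\langle\phi,L\phi\rangle=\int U^q\Big[\tfrac12|\nabla\zeta|^2-\tfrac{q-2}{2}\,\zeta\,Y\cdot\nabla\zeta-\tfrac{(q-2)(3q-2)}{8}|Y|^2\zeta^2-(q-2)k\zeta^2\Big]dx .$$

Maximizing the integrand over $\zeta Y$ gives

$$\langle\phi,L\phi\rangle\le\frac{2(q-1)}{3q-2}\int U^q\big(|\nabla\zeta|^2-\kappa\zeta^2\big)dx,\tag{5}$$

where $\kappa=32k/5$ in 1D and $\kappa=10k/3$ in 2D. In both cases, $k\ge d/2$ implies $\kappa\ge16/5$.

Fix a coordinate $x_j$ and define

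$$I_\pm(a)=\int_{\pm(x_j-a)>0}U^q\Big[1-\tfrac{16}{5}(x_j-a)^2\Big]dx .$$

These two numbers cannot both be negative. Otherwise Eq. (5), with $\zeta=\max\{\pm(x_j-a),0\}$, would give two negative directions of $L$ supported in opposite half-spaces, and a combination of them would satisfy (4).

Now $I_+(a)<0$ for large negative $a$. For large positive $a$ we have $I_-(a)<0$, and so $I_+(a)\ge0$. Hence some $a\in\pi/2+\pi\mathbb Z$ satisfies $I_+(a-\pi)<0\le I_+(a)$, which also gives $I_-(a-\pi)\geq0$. After shifting by periods, we have, for each coordinate,

$$I_+(\pi/2)\ge0,\qquad I_-(-\pi/2)\ge0.\tag{6}$$

The dilation mode $\phi=x\cdot\nabla U+(d/2)U$ is orthogonal to $U$. Differentiating the equation for $\lambda^{d/2}U(\lambda x)$ at $\lambda=1$ gives $L\phi=-2kU+(x\cdot\nabla g)U^{q-1}$. An integration by parts then yields

$$\langle\phi,L\phi\rangle=\frac1q\sum_{j=1}^dg_j\int U^q\,w(2x_j)\,dx,\qquad w(y)=y^2\cos y-y\sin y.\tag{7}$$

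The function $w$ is even, and it is negative for $0<|y|\le\pi$. We claim that

$$w(\pi+s)\le\pi^2\big(\tfrac45s^2-1\big)\qquad(s>0).\tag{8}$$

Indeed,

$$\frac{w(\pi+s)+\pi^2}{s^2}=\pi^2\,\frac{1-\cos s}{s^2}+(\pi+s)\int_0^1\tau\sin(s\tau)\,d\tau-\pi\,\frac{\cos s}{s},$$

and this must be compared with $4\pi^2/5>7.89$.

- For $s\le\pi/2$, the three terms are at most $\pi^2/2$, $\pi^2/4$ and $0$.
- For $\pi/2\le s\le3\pi/4$, they are at most $4$, $7\pi/8$ and $\pi/3$, whose sum is below $7.8$. Here we used the decrease of $(1-\cos s)/s^2$, the bound $1/2$ for the integral, and $-\cos s\le s-\pi/2$.
- For $s\ge3\pi/4$, the inequality $w(y)\le y^2+1/2$ bounds the left-hand side by $(\pi^2+1/2)/s^2+(1+\pi/s)^2<7.4$.

This proves (8). Combining it with (6), we obtain

$$\int U^qw(2x_j)\,dx<-\pi^2\big[I_+(\pi/2)+I_-(-\pi/2)\big]\le0 .$$

By Eq. (7), the dilation mode satisfies (4), contrary to our supposition. Lemma 1 completes the proof. ∎

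## IV. Localized modes in the PD (positive-definite) model

A broad soliton carries ripples locked to the NL, so a dilation is no longer a suitable perturbation. Instead, we express the variational problem through high moments of a Gaussian field and dilate the Schwinger parameters of the resulting Feynman graphs.

The link between high orders of perturbation theory and classical solutions is due to Lipatov [15]; see Refs. [16] for rigorous versions and for the counterpart concerning Gaussian polynomials. We use it in the reverse direction, to learn about the classical solution from the graphs.

### A. Positivity in Fourier space

The first lemma adapts the Fourier rearrangement argument of Lenzmann and Sok [17].

**Lemma 2.** *Let $g\neq0$ be PD, possibly constant. Then $|P(v)|\le C(k)\|v\|^q$ for all real $v\in H^1$. After a translation that leaves $g$ invariant, every ground state satisfies $\hat U(\xi)>0$ for all $\xi$.*

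*Proof.* Let $v^\#$ be the real function with Fourier transform $|\hat v|$. Up to a positive factor, $P(v)=\sum_pc_p\hat v^{*q}(p)$, where $*q$ denotes the $q$-fold convolution. Therefore $|P(v)|\le P(v^\#)$, while $\|v^\#\|=\|v\|$. This gives the inequality. It also shows that $U^\#$ is a ground state, with $P(U^\#)=P(U)$.

The open set $\Omega=\{\hat U\ne0\}$ contains a ball $\Omega_0$ centered at the origin. Choose $p$ with $c_p>0$. The Fourier transform of Eq. (2) for $U^\#$ shows that $\Omega\supset\pm p+\Omega+\Omega_0$. Hence $\Omega\supset\Omega+\Omega_0$, and so $\Omega=\mathbb R^d$.

Write $\hat U=|\hat U|e^{i\vartheta}$, with $\vartheta$ continuous and $\vartheta(0)=0$. If $c_p>0$, the equality $P(U)=P(U^\#)$ forces $\sum_{j=1}^q\vartheta(\xi_j)\in2\pi\mathbb Z$ on the connected set $\sum_j\xi_j=p$. The sum is thus constant there. Replacing $(\xi_1,\xi_2)$ by $(\xi_1+\xi_2,0)$ shows that $\vartheta$ is additive. Hence $\vartheta=a\cdot\xi$, where $a\cdot p\in2\pi\mathbb Z$ whenever $c_p>0$. ∎

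From now on, $g$ is nonconstant and PD.

**Lemma 3.** *For all $k>0$, $S(k)/k<N_T(c_0)$. This ratio tends to $N_T(c_0)$ as $k\to0$, and to $N_T(g(0))$ as $k\to\infty$.*

*Proof.* For $g\equiv1$, scaling gives $C(k)=C_1k^{-\nu}$. Let $Q$ be the centered Townes soliton at $k=1$, and put $\rho(\xi)=\int Q^qe^{i\xi\cdot x}dx/\int Q^qdx$. By Lemma 2, $\rho>0$. We have

$$C_1\sum_pc_p\,\rho\big(p/\sqrt k\big)\le k^\nu C(k)\le\sum_pc_p\min\big\{C_1,\ \mathrm{const}\cdot\sqrt k/|p|\big\}.\tag{9}$$

The lower bound comes from the trial function $Q(\sqrt kx)$. The upper one follows from $|p|\,|\int e^{ip\cdot x}v^q|\le q\int|v|^{q-1}|\nabla v|$, the Sobolev inequality and scaling. The assertions follow from Eqs. (3) and (9) by dominated convergence. ∎

### B. A scaling inequality

Fix $k$ and a ground state $U$ with $\hat U>0$. Write $S=S(k)$ and $A=\|U\|^2=P(U)=qS/(q-2)$.

Let $\mathcal F$ be the space of real functions $F(t)=\alpha t+b(t)$ with $b\in C_c^\infty(0,\infty)$, and put $F_\lambda(t)=F(\lambda t)$. For $\alpha<k$ we introduce the deformed propagator

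$$G_F=\int_0^\infty e^{F(t)}e^{-tK}dt,\qquad\|v\|_F^2=\langle v,G_F^{-1}v\rangle .$$

Its symbol is comparable to $1/\omega$, where $\omega=k+|\xi|^2/2$. Its kernel $G_F(x)$ is positive, and all its powers are integrable, because $d\le2$.

For $0<\delta<1$, define

$$\Phi(F)=\sup_v\Big\{\beta\ln|P(v+\delta U)|-\tfrac12\|v\|_F^2\Big\},\qquad\beta=\frac{(1-\delta)A}{q}.\tag{10}$$

The shift $\delta U$ singles out the given ground state among all ground states. It will be removed at the end.

**Lemma 4.** *For $F\in\mathcal F$ with $\alpha<k$, for $\lambda>0$, and for small $\theta>0$,*

$$\Phi(F)-\Phi(0)\ge\frac{\Phi(0)-\Phi(-\theta F_\lambda)}{\theta}-\beta\nu\,(\lambda-1-\ln\lambda).\tag{11}$$

*Proof. Step 1: a spatial cutoff.* Put $e_R=e^{-|x|^2/R^2}$ and $g_R=ge_R^q$. Define $\Phi_R$ by Eq. (10), with $P(v)$ replaced by $P_R(v)=P(e_Rv)$. We claim that $\Phi_R(F)\to\Phi(F)$ as $R\to\infty$.

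The lower bound follows by fixing $v$. For the upper bound, note that the suprema can be restricted to a bounded set of $v$ that does not depend on large $R$. The logarithm of the symbol of $G_F$ is Lipschitz in $\xi$, so $\|e^{ip\cdot x}v\|_F\le e^{\mathrm{const}\,|p|}\|v\|_F$. As $e_R$ is a Gaussian average of plane waves concentrating at $p=0$, it follows that $\|e_Rv\|_F\le(1+o(1))\|v\|_F$. Hence $e_R(v+\delta U)=\tilde v+\delta U$, with $\|\tilde v\|_F\le\|v\|_F+o(1)$ uniformly on bounded sets.

This proves the claim, so it suffices to prove (11) for $\Phi_R$.

*Step 2: Gaussian moments.* Let $\varphi$ be the centered real Gaussian field with covariance $G_F(x-y)$. For even $n$, put

$$X_n=\sum_{j=0}^q\binom qj\Big(\frac\beta n\Big)^{j/2}\delta^{q-j}\int f_j\,{:}\varphi^j{:}\,dx,\qquad f_j=g_RU^{q-j},\qquad Z_n(F)=\mathbb E X_n^n .$$

The colons denote Wick powers. The $j$th integral belongs to the $j$th Wiener chaos. Its second moment, $j!\iint f_j(x)f_j(y)G_F(x-y)^jdx\,dy$, is finite. We show that

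$$\lim_{n\to\infty}\frac\beta n\ln Z_n(F)=\Phi_R(F).\tag{12}$$

Expand $\varphi$ in an orthonormal basis of $(H^1,\|\cdot\|_F)$, with independent standard normal coefficients. Let $X_{n,m}$ be the conditional expectation of $X_n$ given the first $m$ coefficients. Every element $X$ of the $j$th chaos obeys the hypercontractive bound $\|X\|_{L^n}\le(n-1)^{j/2}\|X\|_{L^2}$ [18]. The factors $n^{-j/2}$ in $X_n$ compensate for this growth. Therefore $\|X_n-X_{n,m}\|_{L^n}\to0$ as $m\to\infty$, uniformly in $n$.

Let $v\in\mathbb R^m$ consist of the first $m$ coefficients multiplied by $\sqrt{\beta/n}$, and identify it with an element of the span of the first $m$ basis functions. Its density is $(n/2\pi\beta)^{m/2}e^{-n|v|^2/2\beta}$. The variable $X_{n,m}$ is a polynomial in $v$ of degree at most $q$. As $n\to\infty$, its coefficients tend to those of $P_R(v+\delta U)$, since each Wick subtraction carries a factor $1/n$. By Laplace's method,

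$$\|X_{n,m}\|_{L^n}\to\sup_{v\in\mathbb R^m}|P_R(v+\delta U)|\,e^{-|v|^2/2\beta}.$$

The right-hand side tends to $e^{\Phi_R(F)/\beta}$ as $m\to\infty$, which proves (12).

*Step 3: positivity and homogeneity of the graphs.* By Wick's theorem [18], $Z_n(F)$ is a finite sum of the amplitudes

$$\int\prod_{i=1}^nf_{j_i}(x_i)\prod_eG_F(x_{e^+}-x_{e^-})\,dx_1\cdots dx_n ,$$

with positive coefficients that do not depend on $F$. The sum runs over multigraphs $\Gamma$ on $n$ vertices, with degrees $j_i\le q$, whose edges $e$ join distinct vertices $e^\pm$. The integrals converge absolutely by Hölder's inequality. Let $\Gamma$ have $E$ edges and $n_c$ connected components. On each edge we insert

$$G_F(x)=\int_0^\infty e^{F(t)-kt}(2\pi t)^{-d/2}e^{-|x|^2/2t}dt .$$

Choose a root in each component, and let $y\in\mathbb R^{d(n-n_c)}$ list the positions of the other vertices relative to their roots. The Gaussian factors combine into $e^{-y\cdot M(t)y/2}$. The matrix $M(t)$ is positive definite and homogeneous of degree $-1$ in $t=(t_e)$.

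Because $c_p\ge0$ and $\hat U>0$, each $\hat f_j$ is nonnegative; it is also bounded and integrable. Integrating $\prod_if_{j_i}(x_i)$ over the roots therefore gives $\int e^{i\xi\cdot y}\mu(\xi)\,d\xi$ with an integrable $\mu\ge0$. Indeed, up to a positive constant, $\mu$ is the product of the factors $\hat f_{j_i}(\xi_i)$, where the momentum of each root is minus the sum of the other momenta in its component.

Carrying out the Gaussian integration over $y$, we find

$$Z_n(F)=\sum_\Gamma\int e^{-W+\sum_eF(t_e)}\,d\sigma_\Gamma(t,\xi),\qquad W=k\sum_et_e+\tfrac12\,\xi\cdot M(t)^{-1}\xi,$$

where $d\sigma_\Gamma$ is a positive multiple of

$$\prod_et_e^{-d/2}\,[\det M(t)]^{-1/2}\mu(\xi)\,dt\,d\xi .$$

Under $t\to\lambda t$, the function $W$ is homogeneous of degree one. The positive measure $\sigma_\Gamma$ is homogeneous of degree

$$s_\Gamma=\Big(1-\frac d2\Big)E+\frac d2(n-n_c)\le\Big(1-\frac d2\Big)\frac{qn}{2}+\frac{dn}{2}=\nu n .\tag{13}$$

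The last equality uses the critical value of $q$.

*Step 4: Jensen's inequality.* Let $\mathbb E_0$ denote the average over $(\Gamma,t,\xi)$ with the probability measure $e^{-W}d\sigma_\Gamma/Z_n(0)$. Differentiating the identity $\int e^{-\lambda W}d\sigma_\Gamma=\lambda^{-s_\Gamma}\int e^{-W}d\sigma_\Gamma$ gives $\mathbb E_0W=\mathbb E_0s_\Gamma$. The substitution $t\to\lambda t$, Jensen's inequality and Eq. (13) yield

$$\ln\frac{Z_n(F)}{Z_n(0)}=\ln\mathbb E_0\,e^{s_\Gamma\ln\lambda-(\lambda-1)W+\sum_eF_\lambda(t_e)}\ge\mathbb E_0\sum_eF_\lambda(t_e)-\nu n(\lambda-1-\ln\lambda).$$

Jensen's inequality also gives

$$\ln\frac{Z_n(-\theta F_\lambda)}{Z_n(0)}\ge-\theta\,\mathbb E_0\sum_eF_\lambda(t_e).$$

Combine the two inequalities, multiply by $\beta/n$, and let $n\to\infty$ and then $R\to\infty$. The result is (11). ∎

### C. Consequences for the action and the linearization

For $F\in\mathcal F$, define

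$$r(t)=\langle KU,e^{-tK}KU\rangle,\qquad\ell(F)=\int_0^\infty Fr\,dt,\qquad h_F=\int_0^\infty F(t)K^2e^{-tK}U\,dt .$$

Then $\ell(F)=\langle U,h_F\rangle$. For $F(t)=t$ we have $h_F=U$ and $\ell(F)=N$. We also introduce the operators

$$Bv=Lv+\frac qA\langle KU,v\rangle KU,\qquad B_\delta=\delta K+(1-\delta)B .$$

**Lemma 5.** *One has $B\ge0$. For fixed $\delta$ and $F\in\mathcal F$, as $\epsilon\to0$,*

$$\Phi(\epsilon F)=\Phi(0)+\tfrac12(1-\delta)^2\big[\epsilon\,\ell(F)+\epsilon^2V_\delta(F)\big]+O(\epsilon^3),$$

*where $V_\delta(F)=\tfrac12\ell(F^2)+\langle h_F,(B_\delta^{-1}-K^{-1})h_F\rangle$.*

*Proof.* Let $J$ be the functional in Eq. (10) at $F=0$, and let $v_0=(1-\delta)U$. By Lemma 2, $|P(U+v)|\le A\,(\|U+v\|^2/A)^{q/2}$. Using $\ln x\le x-1$, we obtain the global bound

$$J(v_0+v)\le J(v_0)-\tfrac\delta2\|v\|^2.\tag{14}$$

Taylor's formula and Eq. (2) give $J(v_0+v)=J(v_0)-\frac12\langle v,B_\delta v\rangle+O(\|v\|^3)$. Comparison with (14) shows that $B_\delta\ge\delta K$, i.e., $B\ge0$.

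Put $m_j(\omega)=\int_0^\infty\omega e^{-\omega t}F(t)^jdt$. Uniformly in $\omega\ge k$, the symbol of $G_{\epsilon F}^{-1}$ is

$$\omega\big[1-\epsilon m_1+\epsilon^2(m_1^2-\tfrac12m_2)+O(\epsilon^3)\big].$$

By (14), the supremum defining $\Phi(\epsilon F)$ may thus be restricted to points $v_0+v$ with $\|v\|=O(\epsilon)$. Since $h_F=Km_1(K)U$, the functional at such a point equals

$$J(v_0)+\tfrac12(1-\delta)^2\Big[\epsilon\,\ell(F)+\epsilon^2\big(\tfrac12\ell(F^2)-\langle h_F,K^{-1}h_F\rangle\big)\Big]+\epsilon(1-\delta)\langle h_F,v\rangle-\tfrac12\langle v,B_\delta v\rangle+O(\epsilon^3).$$

Maximizing over $v$ completes the proof. ∎

Letting $\theta\to0$ in (11), and noting that $\beta\nu=(1-\delta)S/2$, we arrive at

$$\Phi(F)-\Phi(0)\ge\tfrac12(1-\delta)^2\,\ell(F_\lambda)-\tfrac12(1-\delta)S\,(\lambda-1-\ln\lambda).\tag{15}$$

This inequality has a global consequence and a local one.

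For the global one, take $F=(k-k')t$ with any $k'>0$, which replaces $k$ by $k'$ in the propagator. As $\delta\to0$, the value $\Phi(F)$ tends to the supremum without the shift. Up to a constant independent of $k'$, that supremum is $(A/q)\ln C(k')$, or equivalently $-(S/2)\ln S(k')$. Choosing $\lambda=S/S(k')$ in (15), we get

$$S(k')\le S(k)+N\,(k'-k)\qquad\text{for all }k'>0.\tag{16}$$

Thus the least action is concave. Letting $k'\to0$ and using $S(k')>0$, we find $kN\le S(k)$. Equality would give $S(k')/k'\le S(k)/k$ for all $k'$, which contradicts Lemma 3 as $k'\to0$. Hence

$$kN<S(k).\tag{17}$$

For the local consequence, replace $F$ by $\epsilon F$ in (15) and put $\lambda=1+\epsilon\gamma$. By Lemma 5, the terms of order $\epsilon$ cancel. Those of order $\epsilon^2$ give $V_\delta(F)\ge\gamma\,\ell(tF')-S\gamma^2/[2(1-\delta)]$. Optimizing over $\gamma$, we obtain

$$V_\delta(F)\ge(1-\delta)\,\frac{\ell(tF')^2}{2S}.\tag{18}$$

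The kernel of $L$ is finite-dimensional, and $L$ has a bounded inverse $L^{-1}$ on its orthogonal complement. Suppose that $h_F\perp\ker L$. From $LU=-(q-2)KU$ and $BU=2KU$, one checks that

$$\eta=L^{-1}h_F+\frac{\ell(F)}{2S}\,U\qquad\text{solves}\qquad B\eta=h_F .$$

Since $B_\delta\ge(1-\delta)B\ge0$,

$$\langle h_F,B_\delta^{-1}h_F\rangle=\sup_v\big[2\langle h_F,v\rangle-\langle v,B_\delta v\rangle\big]\le\frac{\langle h_F,\eta\rangle}{1-\delta}.$$

We insert this into (18) and let $\delta\to0$. The result is that, for all $F\in\mathcal F$ with $h_F\perp\ker L$,

$$D(F):=\langle h_F,(L^{-1}-K^{-1})h_F\rangle+\tfrac12\ell(F^2)+\frac{\ell(F)^2-\ell(tF')^2}{2S}\ge0.\tag{19}$$

### D. Proof of Theorem 2

(i) Suppose that no $\phi$ satisfies (4). Note that $\langle U,LU\rangle=-(q-2)A<0$. It follows that $U\perp\ker L$, since otherwise the sum of $U$ and a suitable element of the kernel would satisfy (4). Thus $\chi=L^{-1}U$ exists, and $F(t)=t$ is allowed in (19). Because $\ell(t^2)=2\langle U,K^{-1}U\rangle$, we find

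$$D(t)=\langle U,\chi\rangle\ge0 .$$

If $s=\langle U,\chi\rangle$ were positive, then $\phi=sU-N\chi$ would satisfy (4), as $\langle\phi,L\phi\rangle=s^2\langle U,LU\rangle-sN^2<0$. It remains to exclude the marginal case $D(t)=0$.

In that case $t$ is a null vector of the nonnegative quadratic form $D$. The associated bilinear expression,

$$\langle\chi-K^{-1}U,h_b\rangle+\tfrac12\ell(tb)+\frac N{2S}\big[\ell(b)-\ell(tb')\big],$$

must therefore vanish for every $b\in C_c^\infty(0,\infty)$ with $h_b\perp\ker L$. These are finitely many linear conditions on $b$. Hence, for all $b$, the expression equals $\langle\psi_0,h_b\rangle$ with a fixed $\psi_0\in\ker L$.

Now use $-\ell(tb')=\int b\,(tr)'dt$ and the fact that $b$ is arbitrary. This gives, for all $t>0$,

$$t\Big[r(t)+\frac NS\,r'(t)\Big]=\langle K\psi,e^{-tK}KU\rangle,\qquad\psi=2\Big(\psi_0+K^{-1}U-\chi-\frac NSU\Big)\in H^2.\tag{20}$$

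The function $\omega\hat U$ is bounded, continuous and positive at $\xi=0$. Consequently, as $t\to\infty$, we have $r(t)\sim\mathrm{const}\cdot t^{-d/2}e^{-kt}$ with a positive constant, and $r'/r\to-k$. By the Cauchy-Schwarz inequality, the absolute value of the right-hand side of (20) is at most

$$\|K\psi\|_{L^2}\,e^{-kt/2}\,r(t)^{1/2}=O(t^{d/4})\,r(t).$$

Dividing (20) by $t\,r(t)$ and letting $t\to\infty$, we get $kN=S$. This contradicts (17). Hence some $\phi$ satisfies (4), and Lemma 1 applies.

(ii) Inequality (16), used at $k_1$ and at $k_2$, gives $N_1\ge N_2$. Equality would make $S$ affine on $[k_1,k_2]$. In that case, take a ground state $U$ at an interior point $k$. By (16), its norm $N$ is the slope of $S$.

Let $\phi$ satisfy (4), and let $U_\epsilon$ be the positive multiple of $U+\epsilon\phi$ with norm $N$. Define $k_\epsilon$ by $\frac12\int|\nabla U_\epsilon|^2dx+k_\epsilon N=P(U_\epsilon)$, so that $k_\epsilon\to k$ as $\epsilon\to0$. The action of $U_\epsilon$ at $k_\epsilon$ is at least $S(k_\epsilon)$. Therefore

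$$S(k_\epsilon)\le S(k)+N(k_\epsilon-k)+\epsilon^2\langle\phi,L\phi\rangle+o(\epsilon^2),$$

which is impossible for an affine $S$ with slope $N$.

(iii) Equations (16) and (17) give $S(2k)-S(k)\le kN<S(k)$. The two limits and the upper bound now follow from Lemma 3. The strict lower bound follows from the limit at infinity and part (ii). ∎

### E. Comparison with the reported stability stripe

For $g=g_0+g_1\cos2x$ in 1D, the form factor in Eq. (9) is explicit: $\rho(2/\sqrt k)=f(1/(2k))$, where

$$f(\tau)=\frac{1+\tau}{\cosh(\pi\sqrt\tau/2)}=\prod_{j\ge1}\Big[1+\frac{\tau}{(2j+1)^2}\Big]^{-1}.$$

For $g_0\ge0$ and $g_1>0$, Theorem 2 and Eqs. (9) and (17) give

$$N_T(g_0+g_1)<N<N_T\Big(g_0+g_1f\big(\tfrac1{2k}\big)\Big).$$

The soliton reported as stable in Ref. [5] has $g_0=0.5$, $g_1=1$, $k=69.8$ and $N=1.65$. At these parameters, every ground state of Eq. (2) has $1.570<N<1.572$, and every positive soliton is unstable by Theorem 1. The reported state therefore cannot be a stable positive soliton of Eq. (1). We have not tried to identify the origin of the numerical discrepancy.

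A formal calculation, which is not used in the proofs, provides an independent check of the sign. To first order in $g_1/g_0$,

$$S\approx kN_T(g_0)\Big[1-\frac{g_1}{2g_0}f\big(\tfrac1{2k}\big)\Big],\qquad\frac{dN}{dk}=S''\approx-\frac{g_1N_T(g_0)}{8g_0k^3}\,f''\big(\tfrac1{2k}\big).$$

The product formula shows that $f$ is strictly convex. The slope is thus negative at every $k$, in agreement with Theorem 2 and in contrast to the approximation of Ref. [5].

## V. Conclusions

A nonconstant NL with nonnegative Fourier coefficients cannot stabilize ground states of the 1D quintic or 2D cubic equation. For every depth of the lattice, the norm decreases with $k$ along the whole family, and each ground state is exponentially and orbitally unstable. In sinusoidal NLs, the instability extends to all positive solitons with $k\ge d/2$, whatever the mean nonlinearity. In these regimes the contrast between 1D and 2D proposed in Ref. [5] is absent.

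An NL that does stabilize a ground state must fail to be PD for every choice of the origin. This is consistent with the stabilization found for sharp-edged profiles [4] and for specially shaped maxima [6,8]. The cubic-quintic model of Ref. [5] contains a subcritical term, and our results do not apply to it.

For $k<d/2$, the theorems leave open sinusoidal NLs with a negative mean, as well as positive solitons other than ground states. They do not treat sign-changing solitons, nor do they determine whether an unstable soliton eventually collapses or decays.
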